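\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bJ}{\mathbf{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Period doubling and spectral stability for Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
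We prove a period doubling principle for Hamiltonian spectral problems of KdV and nonlinear Schr\"odinger type with arbitrary periodic coefficients. If the second variation of the energy is nonnegative on the doubled period, then the spectrum on the whole line is purely imaginary, although the energy may be indefinite there. We apply this to the defocusing Gross--Pitaevskii equation with an arbitrary periodic potential. A current-carrying Bloch wave in the ground band, of any amplitude, is spectrally stable when the lowest antiperiodic eigenvalue of one scalar Hill operator is nonnegative. For an open dense set of potentials this condition is also necessary. In particular, every such wave in the inner half of the Brillouin zone is stable, and in a symmetric single-well lattice the first instability always doubles the period. Wu and Niu observed these two facts numerically in 2001 for the cosine lattice. The principle fails at fifth order.
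\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the spectral stability of periodic waves of Hamiltonian PDEs in one space dimension. Linearization about such a wave gives an eigenvalue problem
\[
\lambda v=\mathcal{J}\cL v,\qquad \lambda\in\C,
\]
with periodic coefficients, where $\mathcal{J}$ is skew-adjoint and $\cL$ is the second variation of the energy. The wave is \emph{spectrally stable} if the $L^2(\R)$ spectrum lies on the imaginary axis. This is a condition on a continuum of boundary value problems, one for each Floquet exponent.

For Hill's equation the periodic and antiperiodic problems locate the entire spectrum \cite{MW}. For $\mathcal{J}\cL$, on the other hand, eigenvalues of opposite Krein signature can collide at any exponent and leave the axis along a small loop, called an isola. Bronski, Hur and Marangell \cite{BHM} extended the Floquet discriminant to problems of order three and higher, and found an index that vanishes wherever the spectrum leaves the axis transversally. To infer stability from it, one must examine the index along the whole axis, which they do numerically. Krein index counts \cite{HK} exclude instability at the exponents where $\cL$ is positive, but elsewhere they generally give only a bound. We show that, at orders three and four, positivity at the periodic and antiperiodic exponents alone excludes instability at every exponent.

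Our main application is to the superflow of a Bose--Einstein condensate through an optical lattice. Wu and Niu \cite{WN} found numerically that the Bloch waves of the Gross--Pitaevskii equation with a cosine potential remain spectrally stable after they have become saddle points of the energy. They reported that the first unstable mode always doubles the period, and that it never appears in the inner half of the Brillouin zone. See \cite{MPS} for further computations and a hydrodynamic theory, \cite{STKB} for the corresponding threshold in the discrete equation, and \cite{Fallani} for experiments. Rigorous results include the stability of certain real positive solutions \cite{BCDKP} and an instability criterion for real standing waves \cite{BR}. To our knowledge, neither observation of Wu and Niu has been proved. Theorem~\ref{thm:GP} proves both, with no restriction on the depth of the lattice or the strength of the interaction.

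\medskip

We treat two classes of problems. Throughout, the coefficients are real and $T$-periodic. The fourth order class is
\begin{equation}\label{eqn:4}
\cL\chi:=-(P\chi_x+B\chi)_x+B^\top\chi_x+C\chi=\lambda m\bJ\chi,
\qquad \bJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $\chi=(\chi_1,\chi_2)$ takes values in $\C^2$. The matrices $P=P^\top>0$ and $B$ are continuously differentiable. The matrix $C=C^\top$ and the scalar $m>0$ are continuous. This class contains the nonlinear Schr\"odinger and Boussinesq problems of \cite{BHM}.

The third order class is
\begin{equation}\label{eqn:3}
\lambda v=v_{xxx}+(Q(x)v)_x,
\end{equation}
with $Q$ continuously differentiable. For $\lambda\neq0$, the function $w=(v_{xx}+Qv)/\lambda$ satisfies $w_x=v$ and $\lambda w=w_{xxx}+Qw_x$. In this case we put
\[
\chi=(w_x,w),\qquad P=\diag(1,0),\qquad B=0,\qquad C=\diag(-Q,0),\qquad m=\tfrac12 .
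\]

For a Floquet exponent $\xi\in\R$, let $X_\xi$ be the space of $\chi\in H^1_{\rm loc}(\R,\C^2)$ with $\chi(x+T)=e^{i\xi}\chi(x)$. In the third order case we require in addition that $\chi_1=(\chi_2)_x$. On $X_\xi$ define the Hermitian forms
\begin{equation}\label{def:LJ}
L(\chi)=\int_0^T\big(\chi_x^*P\chi_x+2\Re(\chi_x^*B\chi)+\chi^*C\chi\big)\,dx,
\qquad
J(\chi)=2\int_0^T m\Im(\overline{\chi_1}\chi_2)\,dx ,
\end{equation}
and write $L(\chi,\zeta)$ and $J(\chi,\zeta)$ for their polarizations. By Floquet theory, $\lambda=i\omega\neq0$ belongs to the $L^2(\R)$ spectrum if and only if, for some real $\xi$, there is a nontrivial $\chi\in X_\xi$ such that
\begin{equation}\label{eqn:pencil}
L(\chi,\zeta)=\omega J(\chi,\zeta)\qquad\text{for all }\zeta\in X_\xi .
\end{equation}
Here nontrivial means $\chi\neq0$ for \eqref{eqn:4} and $w_x\ne0$ for \eqref{eqn:3}. In either case it is equivalent to $J(\chi,\cdot)\neq0$.

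Complex conjugation maps $X_\xi$ to $X_{-\xi}$, preserves $L$ and reverses the sign of $J$. It is therefore enough to consider $0\leq\xi\leq\pi$. The spaces $X_0$ and $X_\pi$ consist of the periodic and the antiperiodic functions. Their sum is the space of $2T$-periodic functions, and $L$ is nonnegative on the doubled period exactly when it is nonnegative on both.

The following lemma is the basis of the paper. It uses that the data of $\chi$ at a point consist of exactly two numbers, and that the density of $J$ vanishes when these two numbers have a common phase up to sign.

\begin{lemma}[Splitting]\label{lem:split}
Let $0<\xi<\pi$, and let $\chi\in X_\xi$ satisfy $J(\chi)=0$. There are real functions $y\in X_0$ and $z\in X_\pi$, and functions $\chi^\eta\in X_\eta$ for $0\leq\eta\leq\pi$, such that $\chi^\xi$ is a unimodular multiple of $\chi$ and
\begin{equation}\label{eqn:split}
J(\chi^\eta)=0,\qquad L(\chi^\eta)=\cos^2(\eta/2)\,L(y)+\sin^2(\eta/2)\,L(z).
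\end{equation}
\end{lemma}

\begin{proof}
The function $m\Im(\overline{\chi_1}\chi_2)$ is continuous and has mean zero, so it vanishes at some $x_0$. Then $\chi(x_0)$ is a unimodular multiple of a vector $p\in\R^2$. After multiplying $\chi$ by a constant phase, we have
\[
\chi(x_0)=e^{-i\xi/2}p,\qquad \chi(x_0+T)=e^{i\xi/2}p .
\]
On $I=[x_0,x_0+T]$ write $\chi=\cos(\xi/2)\,y+i\sin(\xi/2)\,z$ with $y$ and $z$ real. Then
\[
y(x_0)=y(x_0+T)=p,\qquad z(x_0)=-p,\qquad z(x_0+T)=p .
\]
Hence $y$ extends to an element of $X_0$ and $z$ to an element of $X_\pi$. The function $\chi^\eta=\cos(\eta/2)\,y+i\sin(\eta/2)\,z$ takes the values $e^{\mp i\eta/2}p$ at the two ends of $I$, so it extends to an element of $X_\eta$. The constraint $\chi_1=(\chi_2)_x$, when present, is preserved.

The integrands in \eqref{def:LJ} are periodic, so we may integrate over $I$. The formula for $L(\chi^\eta)$ holds because the coefficients are real. Finally,
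\[
J(\chi^\eta)=\sin\eta\int_I m(y_1z_2-z_1y_2)\,dx,
\]
and the integral is zero because $J(\chi^\xi)=0$ and $\sin\xi\neq0$.
\end{proof}

\subsection{Spectrum on the imaginary axis}\label{sec:axis}

Call an exponent $\xi$ \emph{definite} if $L-\omega_0J\geq0$ on $X_\xi$ for some real $\omega_0$, which may depend on $\xi$. The use of such pencils to study Krein signature is standard; see \cite{KM}. The first assertion below is Finsler's lemma \cite{Finsler}. We include its proof.

\begin{lemma}\label{lem:finsler}
An exponent $\xi$ is definite if and only if $L(\chi)\geq0$ for all $\chi\in X_\xi$ with $J(\chi)=0$. If $\xi$ is definite, then \eqref{eqn:pencil} has no nontrivial solution with $\omega\notin\R$. An exponent $\xi\in\{0,\pi\}$ is definite if and only if $L\geq0$ on $X_\xi$.
\end{lemma}

\begin{proof}
The condition in the first assertion is clearly necessary. Suppose that it holds. Testing with exponentials shows that $J$ takes both signs on $X_\xi$. Let $J(\chi)=1$ and $J(\zeta)=-1$, and choose the phase of $\zeta$ so that $\Re J(\chi,\zeta)=0$. Then $J(\chi\pm\zeta)=0$, and so
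\[
L(\chi)+L(\zeta)=\tfrac12\big(L(\chi+\zeta)+L(\chi-\zeta)\big)\geq0 .
\]
Thus $\omega_0=\inf\{L(\chi):J(\chi)=1\}$ is finite, and $L(\zeta)\geq-\omega_0$ whenever $J(\zeta)=-1$. By homogeneity, $L-\omega_0J\geq0$.

Next let $\chi$ solve \eqref{eqn:pencil} with $\omega\notin\R$. Taking $\zeta=\chi$ gives $L(\chi)=J(\chi)=0$. The nonnegative form $L-\omega_0J$ vanishes at $\chi$, so $\chi$ lies in its kernel. Therefore $(\omega-\omega_0)J(\chi,\cdot)=0$, and $\chi$ is trivial.

For $\xi\in\{0,\pi\}$ the space $X_\xi$ is invariant under conjugation. Hence $L-\omega_0J\geq0$ implies $L+\omega_0J\geq0$, and adding gives $L\geq0$.
\end{proof}

\subsection{Bifurcation of the spectrum away from the imaginary axis}\label{sec:away}

We need three facts about instability. The first is the familiar one that Morse index one forces a real eigenvalue \cite{GSS,HK}.

\begin{lemma}\label{lem:odd}
Suppose that $L$ is nondegenerate on $X_\pi$ and has exactly one negative square there. Then there is a real eigenvalue $\lambda\neq0$ with an antiperiodic eigenfunction.
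\end{lemma}

\begin{proof}
The form $L$ is coercive up to a compact term, so it makes $X_\pi$ a Pontryagin space with one negative square. The operator $A$ defined by $L(A\chi,\zeta)=J(\chi,\zeta)$ is bounded, injective and self-adjoint in this space. By Pontryagin's theorem \cite{Pontryagin}, such an operator has an eigenvector $\chi$ with $L(\chi)\leq0$. This $\chi$ solves \eqref{eqn:pencil} for some $\omega\neq0$.

Since $\chi^\top\bJ\chi=0$ pointwise, we have $J(\chi,\overline\chi)=0$, and hence $L(\chi,\overline\chi)=0$. So $L\leq0$ on the span of $\chi$ and $\overline\chi$, which must therefore be one-dimensional. Thus $\chi$ is real up to a constant factor, and the differential equation shows that $\lambda=i\omega$ is real.
\end{proof}

For the rest of this subsection we consider \eqref{eqn:4}. For real $(\omega,\xi)$, the form $L-\omega J$ on $X_\xi$ belongs to the self-adjoint operator $\cL-i\omega m\bJ$. After conjugation by $e^{i\xi x/T}$, these operators have a fixed domain and compact resolvent, and they depend analytically on $(\omega,\xi)$. Let $\sigma(\omega,\xi)$ be the lowest eigenvalue, and put
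\[
\cD=\{(\omega,\xi)\in\R\times[0,\pi]:\sigma(\omega,\xi)\geq0\}.
\]
Testing with $e^{i\xi x/T}(1,\pm i)$ bounds $|\omega|$ on $\cD$, locally uniformly in the coefficients. In particular $\cD$ is compact. We call a point of $\cD$ a \emph{crossing} if the kernel of $\cL-i\omega m\bJ$ there has dimension at least two.

\begin{lemma}\label{lem:tip}
Suppose that $L\geq0$ on $X_0$, that $L$ takes a negative value on $X_\pi$, and that there is no crossing. Then \eqref{eqn:4} is spectrally unstable.
\end{lemma}

\begin{proof}
The set $\cD$ contains $(0,0)$. Choose $(\omega_1,\xi_1)\in\cD$ with $\xi_1$ maximal. By Lemma~\ref{lem:finsler}, $\xi_1<\pi$. For $\xi_1<\xi\leq\pi$ we have $\sigma(\omega,\xi)<0$ for all real $\omega$. Hence $\sigma(\omega_1,\xi_1)=0$.

This eigenvalue is simple, so $\sigma$ continues holomorphically to a neighborhood of $(\omega_1,\xi_1)$ as an eigenvalue of the same family \cite{Kato}. By Lemma~\ref{lem:finsler}, $\sigma(\cdot,\xi_1)$ has no nonreal zeros, so it does not vanish identically. By Hurwitz's theorem, $\sigma(\cdot,\xi)$ has a zero $\omega$ near $\omega_1$ when $\xi$ is slightly larger than $\xi_1$. This zero cannot be real. Thus $\lambda=i\omega$ is an eigenvalue off the imaginary axis.
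\end{proof}

The third fact is that crossings can be removed. This is a dimension count in the manner of von Neumann and Wigner \cite{vNW}.

\begin{lemma}\label{lem:generic}
Let $C$ and $m$ depend smoothly, in the uniform norm, on a parameter $p$ in an open subset of a real affine Banach space. Suppose that a dense set of $p$ has the following property: at every crossing, with kernel $\cK$, the linear map
\begin{equation}\label{eqn:variation}
h\longmapsto D_p(L-\omega J)[h]\,\big|_{\cK}
\end{equation}
into the real space of Hermitian forms on $\cK$ has rank at least three. Then the parameters with no crossing form an open dense set.
\end{lemma}

\begin{proof}
Let $d(p)\leq4$ be the largest dimension of the kernel over $\cD(p)$, with $d(p)=0$ if $\cD(p)$ is empty. By compactness and the continuity of eigenvalues, $d$ is upper semicontinuous. So $\{d\leq1\}$ is open.

Suppose that $d\geq2$ on a nonempty open set. The subset where $d$ attains its minimum $d_0$ is again open. Choose in it a parameter $p$ with the stated property. The set $K$ of points of $\cD(p)$ where the kernel has dimension $d_0$ is compact, and the kernel varies continuously along $K$. Hence there is a finite-dimensional space $E$ of directions $h$ on which \eqref{eqn:variation} has rank at least three at every point of $K$.

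Fix $(\omega_0,\xi_0)\in K$, with kernel $\cK$. For $(h,\omega,\xi)\in E\times\R^2$ near $(0,\omega_0,\xi_0)$, the Lyapunov--Schmidt reduction gives a Hermitian form $S(h,\omega,\xi)$ on $\cK$, depending smoothly on its arguments. The kernel for the parameter $p+h$ has dimension $d_0$ exactly when $S=0$. The derivative of $S$ in $h$ at the base point is \eqref{eqn:variation}. Therefore the zero set of $S$ lies locally in a submanifold of codimension three in $E\times\R^2$, and its projection to $E$ has measure zero. Finitely many such neighborhoods cover $\{0\}\times K$.

On the other hand, $d(p+h)=d_0$ for all small $h\in E$. The points of $\cD(p+h)$ that realize this dimension approach $K$ as $h\to0$. So finitely many null sets cover a neighborhood of $0$ in $E$, which is impossible.
\end{proof}

To check the rank condition we will use an elementary fact:
\begin{equation}\label{eqn:three}
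\parbox{0.82\textwidth}{if $e_1,e_2,e_3$ are pairwise nonproportional complex linear functionals, then the forms $|e_1|^2,|e_2|^2,|e_3|^2$ are linearly independent over $\R$.}
\end{equation}
Indeed, $c_1|e_1|^2+c_2|e_2|^2$ has rank two unless $c_1c_2=0$.

\subsection{Main results}\label{sec:main}

\begin{theorem}[The period doubling principle]\label{thm:main}
For \eqref{eqn:4} and for \eqref{eqn:3}, the definite exponents in $[0,\pi]$ form an interval, possibly empty. In particular, if $L\geq0$ on $X_0$ and on $X_\pi$, then every exponent is definite, and the $L^2(\R)$ spectrum lies on the imaginary axis.
\end{theorem}

\begin{proof}
Let $0\leq\xi_1<\xi<\xi_2\leq\pi$ with $\xi_1$ and $\xi_2$ definite. Take $\chi\in X_\xi$ with $J(\chi)=0$, and apply Lemma~\ref{lem:split}. Since $J(\chi^\eta)=0$, we have $L(\chi^\eta)\geq0$ for $\eta=\xi_1$ and $\eta=\xi_2$. By \eqref{eqn:split}, $L(\chi^\eta)$ is an affine function of $\cos\eta$. Hence $L(\chi)=L(\chi^\xi)\geq0$, and $\xi$ is definite by Lemma~\ref{lem:finsler}. The second assertion follows from the same lemma.
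\end{proof}

The theorem does not assert that $L\geq0$ on $X_\xi$ for intermediate $\xi$, and this is often false. There may be eigenvalues of negative Krein signature. The theorem says that they cannot produce an isola.

Following Krein (see \cite{YS}), we call \eqref{eqn:4} \emph{strongly stable} if it is spectrally stable and remains so under all uniformly small changes of $C$.

\begin{theorem}[A converse]\label{thm:converse}
Suppose that $L$ is positive definite on $X_0$. Then \eqref{eqn:4} is strongly stable if and only if $L$ is positive definite on $X_\pi$.
\end{theorem}

\begin{proof}
Positive definiteness on $X_0$ and $X_\pi$ is an open condition on $C$, so sufficiency follows from Theorem~\ref{thm:main}.

Suppose that $L$ is not positive definite on $X_\pi$. After replacing $C$ by $C-\varepsilon I$ with $\varepsilon>0$ small, $L$ is still positive definite on $X_0$ and takes a negative value on $X_\pi$. Both conditions are open. By Lemmas~\ref{lem:tip} and~\ref{lem:generic} with $p=C$, it remains to check the rank condition.

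The range of \eqref{eqn:variation} is finite-dimensional, hence closed. Concentrating $h$ near a point shows that it contains the form $\chi\mapsto|r^\top\chi(x)|^2$ for every $r\in\R^2$ and $x\in\R$. If the rank is at most two, then by \eqref{eqn:three} all the functionals $\chi\mapsto r^\top\chi(x)$ lie in a union of two complex lines in $\cK^*$. For fixed $x$ they form a real vector space, so they lie in one of the lines. This writes $\R$ as a union of two closed sets, one of which contains an interval. Since $\dim\cK\geq2$, some nonzero $\chi\in\cK$ is annihilated by the corresponding line, and so vanishes on that interval. This contradicts uniqueness for the differential equation.
\end{proof}

We turn to the Gross--Pitaevskii equation
\begin{equation}\label{eqn:GP}
i\Psi_t=-\Psi_{xx}+V(x)\Psi+g(|\Psi|^2)\Psi .
\end{equation}
Here $V$ is real, continuous and $T$-periodic, and $g$ is smooth on $(0,\infty)$ with $g'>0$. A \emph{current-carrying Bloch wave} is a solution
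\[
\Psi=e^{-i\mu t}\psi(x),\qquad \psi=\sqrt{\rho(x)}\,e^{is(x)},\qquad \rho s_x=j,
\]
where the density $\rho>0$ is $T$-periodic and the current $j$ is a nonzero constant. In a frame where the lattice moves, it is a periodic traveling wave. By conjugation we may take $j>0$. The quasimomentum is $k=(s(T)-s(0))/T$, and the wave is in the \emph{ground band} if $0<k<\pi/T$. These waves are the energy minimizers at fixed quasimomentum; see Section~\ref{sec:ground}.

To the wave we attach the Hill operator
\begin{equation}\label{def:H}
\cH=-\partial_x^2+V-\mu+g(\rho)+2\rho g'(\rho)-\frac{3j^2}{\rho^2}.
\end{equation}
Let $\nu_0$ be its lowest periodic eigenvalue, and let $\nu_1\leq\nu_2$ be its two lowest antiperiodic eigenvalues. Thus $[\nu_0,\nu_1]$ is its first band and $(\nu_1,\nu_2)$ its first gap. Put $G(\rho)=\rho^3g'(\rho)$. The conditions on $G$ below hold for every power $g(\rho)=\gamma\rho^\sigma$ with $\gamma,\sigma>0$.

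\begin{theorem}[Stability of ground band Bloch waves]\label{thm:GP}
Let $\psi$ be a ground band Bloch wave of \eqref{eqn:GP}.
\begin{itemize}
\item[\rm(a)] The second variation of the energy is nonnegative at every Floquet exponent if and only if $\nu_0\geq0$. The wave is spectrally stable under the weaker condition $\nu_1\geq0$. If $\nu_1>0$, then there is a constant $M$ such that every $H^1(\R)$ solution of the linearized equation, written as $e^{-i\mu t}\psi\,(a+ib)$ with $a,b$ real, satisfies
\begin{equation}\label{eqn:bound}
\|a(t)\|_{H^1(\R)}+\|b_x(t)\|_{L^2(\R)}\leq M\big(\|a(0)\|_{H^1(\R)}+\|b_x(0)\|_{L^2(\R)}\big)
\qquad\text{for all }t\in\R .
\end{equation}
\item[\rm(b)] If $k\leq\pi/(2T)$, then $\nu_1>0$. The wave is then stable, whatever $V$, $g$ and its amplitude.
\item[\rm(c)] If $\nu_1<0<\nu_2$, then there is a real unstable eigenvalue with an antiperiodic eigenfunction. If $V$ is even, nonconstant and monotone on $[0,T/2]$, and $G'>0$, then $\nu_1=0$ implies $\nu_2>0$.
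\item[\rm(d)] Suppose that $G'''$ vanishes on no interval. Fix $T$, $\mu$ and $k\in(0,\pi/T)$. Let $\mathcal U\subset C(\R/T\Z)$ be the set of potentials that carry a ground band wave with these parameters. Then $\mathcal U$ is open, the wave is unique up to a constant phase, and for $V$ in an open dense subset of $\mathcal U$,
\[
\text{the wave is spectrally stable if and only if }\nu_1\geq0 .
\]
\end{itemize}
\end{theorem}

The proof is in Sections~\ref{sec:phase}--\ref{sec:necessity}. Parts (a)--(c) give the two observations of \cite{WN}. Follow any continuous family of ground band waves in the cosine lattice, starting from $k\leq\pi/(2T)$. The waves stay stable as long as $\nu_1\geq0$. As soon as $\nu_1$ becomes negative, a real pair of eigenvalues appears at $\xi=\pi$. No isola and no long wave instability can come earlier.

\begin{remark*}
For $V=0$ and $g(\rho)=\rho$, the plane wave $\sqrt\rho\,e^{ikx}$ has
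\[
\nu_0=2\rho-4k^2,\qquad \nu_1=\nu_2=(\pi/T)^2+2\rho-4k^2 .
\]
The condition $\nu_1=0$ is the weak lattice threshold of \cite{WN}. If $\pi/(2T)<k<\pi/T$ and $\rho$ is small, then $\nu_1<0$, and (d) gives unstable waves with the same $k$ and arbitrarily small $V$. So the constant in (b) is sharp. The plane wave itself is always stable, so the exceptional potentials in (d) cannot be omitted. We do not decide whether a particular potential, such as the cosine, can be exceptional when $\nu_1<0$ and $\nu_2\leq0$.
\end{remark*}

\section{Third order equations}\label{sec:third}

For \eqref{eqn:3} the principle reduces to a single scalar condition. In this section $\nu_1\leq\nu_2$ denote the two lowest antiperiodic eigenvalues of $-\partial_x^2-Q$.

\begin{corollary}\label{cor:KdV}
If $\nu_1\geq0$, then \eqref{eqn:3} is spectrally stable. In particular this holds if $Q\leq(\pi/T)^2$, or if
\[
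T\int_0^T\max(Q,0)\,dx\leq4 .
\]
If $\nu_1<0<\nu_2$, then \eqref{eqn:3} is spectrally unstable.
\end{corollary}

\begin{proof}
Here $L=\int_0^T(|v_x|^2-Q|v|^2)\,dx$ with $v=w_x$. On $X_\pi$ the function $v$ is an arbitrary antiperiodic $H^1$ function. So $L\geq0$ on $X_\pi$ if $\nu_1\geq0$, and Lemma~\ref{lem:odd} applies if $\nu_1<0<\nu_2$.

For a real element of $X_0$, the function $v$ has mean zero and therefore vanishes at some $x_0$. Its restriction to $[x_0,x_0+T]$ extends antiperiodically. Thus $\nu_1\geq0$ also gives $L\geq0$ on $X_0$, and Theorem~\ref{thm:main} applies.

The two explicit conditions are classical sufficient conditions for $\nu_1\geq0$, the second due to Lyapunov \cite{MW}. They follow from the inequalities $(\pi/T)^2\int v^2\leq\int v_x^2$ and $\max v^2\leq\frac T4\int v_x^2$ for real antiperiodic $v$.
\end{proof}

\begin{remark*}
The corollary is relevant to waves sustained by a periodic forcing or topography. It does not cover nonconstant traveling waves of the autonomous generalized KdV equation. For those, the derivative of the profile is a sign-changing periodic null function of $-\partial_x^2-Q$, so that $\nu_2<0$.
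\end{remark*}

\section{Fourth order equations}\label{sec:fourth}

\subsection{Bloch waves in the phase variable}\label{sec:phase}

Let $\psi$ be a ground band wave of \eqref{eqn:GP}, normalized so that $s(0)=0$. Substitute $\Psi=e^{-i\mu t}\psi(1+f)$, linearize, and multiply by $\overline\psi$. Since $\overline\psi\psi_x=\frac12\rho_x+ij$, we obtain
\[
i\rho f_t=-(\rho f_x)_x-2ijf_x+2\rho^2g'(\rho)\Re f .
\]
Take the phase $s$ as the independent variable, so that $\partial_x=(j/\rho)\partial_s$. The period becomes
\[
\Phi=kT\in(0,\pi).
\]
With $f=a+ib$, the equation reads
\begin{equation}\label{eqn:ab}
\begin{aligned}
-m\,b_t&=-a_{ss}+2b_s+qa,\\
m\,a_t&=-b_{ss}-2a_s,
\end{aligned}
\qquad\qquad m=\frac{\rho^2}{j^2},\qquad q=\frac{2G(\rho)}{j^2}>0 .
\end{equation}
This is $m\bJ\chi_t=\cL\chi$ for $\chi=(a,b)$. The spectral problem is of the form \eqref{eqn:4}, with period $\Phi$ and
\begin{equation}\label{eqn:LGP}
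L(a,b)=H(a)+\int_0^\Phi|b_s+2a|^2\,ds,\qquad
H(a)=\int_0^\Phi\big(|a_s|^2+(q-4)|a|^2\big)\,ds .
\end{equation}

The form $H$ is that of the Hill operator \eqref{def:H}. Indeed, the profile equation is
\begin{equation}\label{eqn:profile}
V=\mu-g(\rho)+\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}-\frac{j^2}{\rho^2},
\end{equation}
and an integration by parts gives, for $a$ with any real Floquet exponent,
\[
\int_0^T\sqrt\rho\,\overline a\;\cH(\sqrt\rho\,a)\,dx
=\int_0^T\Big(\rho|a_x|^2+\Big(2\rho^2g'(\rho)-\frac{4j^2}{\rho}\Big)|a|^2\Big)dx=jH(a).
\]
So $H$ and $\cH$ have the same Morse index and nullity at every exponent.

\begin{lemma}\label{lem:index}
The form $L$ is nonnegative on $X_0$, with kernel spanned by $(0,1)$. For $0<\xi\leq\pi$, its Morse index and nullity on $X_\xi$ are those of $\cH$ at the exponent $\xi$.
\end{lemma}

\begin{proof}
Let $(a,b)\in X_0$, and let $a_0$ be the mean of $a$ with respect to $s$. Then $\int|b_s+2a|^2\,ds\geq4\Phi|a_0|^2$. Since $(2\pi/\Phi)^2>4$, Wirtinger's inequality gives
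\[
L(a,b)\geq\int_0^\Phi\big(|a_s|^2-4|a-a_0|^2+q|a|^2\big)\,ds\geq\int_0^\Phi q|a|^2\,ds .
\]
If $L(a,b)=0$, then $a=0$ and $b$ is constant.

For $0<\xi\leq\pi$ the operator $\partial_s$ is invertible on functions with exponent $\xi$. Hence $a$ and $b_s+2a$ are independent variables in \eqref{eqn:LGP}.
\end{proof}

\subsection{Stability}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:GP}(a) and (b)]
The lowest eigenvalue of $\cH$ at the exponent $\xi$ is at least $\nu_0$ and tends to $\nu_0$ as $\xi\to0$. By Lemma~\ref{lem:index}, $L\geq0$ on every $X_\xi$ if and only if $\nu_0\geq0$. If $\nu_1\geq0$, then $L\geq0$ on $X_0$ and $X_\pi$, and Theorem~\ref{thm:main} gives spectral stability.

Suppose that $\nu_1>0$, and put
\[
N(a,b)=\int_0^\Phi\big(|a_s|^2+|a|^2+|b_s|^2\big)\,ds .
\]
The form $L$ is coercive up to a compact term. By Lemma~\ref{lem:index} it is positive definite on $X_\pi$ and on the quotient of $X_0$ by the span of $(0,1)$, and $N^{1/2}$ is equivalent to the $H^1$ norm on these two spaces. Hence there is $\delta\in(0,1)$ such that $L-\delta N\geq0$ on $X_0$ and $X_\pi$. The form $L-\delta N$ is again of the type \eqref{def:LJ}. So Theorem~\ref{thm:main} gives, for each $\xi$, a real $\omega(\xi)$ with
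\[
L-\omega(\xi)J\geq\delta N\qquad\text{on }X_\xi .
\]
We also have $|L|\leq M_0N$, with $M_0$ independent of $\xi$. It follows that $\omega(\xi)J\leq M_0N$. Replacing $(a,b)$ by $(a,-b)$ preserves $N$ and reverses the sign of $J$, so $|\omega(\xi)J|\leq M_0N$. Therefore
\[
\delta N\leq L-\omega(\xi)J\leq2M_0N\qquad\text{on }X_\xi .
\]
Both $L$ and $J$ are conserved by \eqref{eqn:ab} on $X_\xi$. So each Bloch component $\chi_\xi$ of a solution satisfies $N(\chi_\xi(t))\leq(2M_0/\delta)N(\chi_\xi(0))$. Integrating over $\xi$ and using Parseval's identity for the Bloch transform gives \eqref{eqn:bound}.

For (b), an antiperiodic $a$ satisfies $\int|a_s|^2\,ds\geq(\pi/\Phi)^2\int|a|^2\,ds$. If $\Phi\leq\pi/2$, then $H(a)\geq\int q|a|^2\,ds$, and so $\nu_1>0$.
\end{proof}

\begin{remark*}
On a ring of $n$ lattice cells, a wave of winding number $\ell$ has $\Phi=2\pi\ell/n$. Part (b) says that it is stable whenever $0<\ell\leq n/4$. Also, if \eqref{eqn:GP} is posed in higher dimensions with $V=V(x)$, a transverse wave vector $\kappa$ adds $|\kappa|^2\int m|\chi|^2\,ds$ to $L$. So $\nu_1\geq0$ gives spectral stability for every $\kappa$.
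\end{remark*}

\subsection{The ground band and the onset of instability}\label{sec:ground}

Let $F'=g$, and define
\[
\mathcal E(\varphi)=\int_0^T\big(|\varphi_x|^2+(V-\mu)|\varphi|^2+F(|\varphi|^2)\big)\,dx .
\]

\begin{lemma}\label{lem:min}
Up to a constant phase, a ground band wave $\psi$ is the unique minimizer of $\mathcal E$ among nowhere vanishing $\varphi\in H^1_{\rm loc}(\R)$ with $\varphi(x+T)=e^{ikT}\varphi(x)$. If $V$ is even and nondecreasing on $[0,T/2]$, then $\rho$ is even and nonincreasing on $[0,T/2]$.
\end{lemma}

\begin{proof}
Write $\varphi=\psi f$ with $f$ periodic. The equation for $\psi$ and an integration by parts give
\[
\mathcal E(\varphi)-\mathcal E(\psi)=j\int_0^\Phi\big(|f_s|^2+2\Im(\overline ff_s)\big)\,ds
+\int_0^T\big(F(|\varphi|^2)-F(\rho)-g(\rho)(|\varphi|^2-\rho)\big)\,dx .
\]
The first form has symbol $\kappa^2+2\kappa$ with $\kappa\in(2\pi/\Phi)\Z$. This is positive for $\kappa\neq0$, because $2\pi/\Phi>2$. The second integrand is nonnegative by the strict convexity of $F$. Equality forces $f$ to be a unimodular constant.

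For the second assertion, let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$ on $[-T/2,T/2]$, extended periodically. Put $\varphi=\sqrt{\rho^*}\exp(ij\int_0^x1/\rho^*)$. Rearrangement preserves $\int1/\rho$ and $\int F(\rho)$, so $\varphi$ has the same quasimomentum as $\psi$. By the P\'olya--Szeg\H{o} inequality on the circle and the Hardy--Littlewood inequality \cite{Kawohl}, it does not increase $\int(\sqrt\rho)_x^2$ or $\int V\rho$. Hence $\mathcal E(\varphi)\leq\mathcal E(\psi)$, and $\rho=\rho^*$ by uniqueness.
\end{proof}

\begin{remark*}
Ground band waves exist at every amplitude. Suppose that $g$ is continuous on $[0,\infty)$ and tends to infinity, and that $\mu-g(0)$ exceeds the lowest eigenvalue of $-\partial_x^2+V$ with Floquet multiplier $e^{ikT}$. The direct method gives a nonzero minimizer of $\mathcal E$ with this multiplier. Its current is nonzero because $e^{ikT}\notin\R$, so it has no zeros. For a given density, a phase increment $\theta\in kT+2\pi\Z$ over one period costs $\theta^2/\int\rho^{-1}$. So the minimizer has $\theta=kT$.
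\end{remark*}

\begin{proof}[Proof of Theorem~\ref{thm:GP}(c)]
The first assertion follows from Lemmas~\ref{lem:index} and~\ref{lem:odd}, since the spectrum at $\xi=\pi$ is symmetric under $\lambda\mapsto-\overline\lambda$.

For the second, we may assume after a translation by $T/2$ that $V$ is nondecreasing on $[0,T/2]$. By \eqref{eqn:profile}, $\rho$ is not constant. By Lemma~\ref{lem:min} and $G'>0$, the function $q(s)$ is even, and it is nonincreasing and nonconstant on $[0,\Phi/2]$.

Suppose that $\nu_1=\nu_2=0$. Then all solutions of $a_{ss}=(q-4)a$ are antiperiodic. Let $a^e$ and $a^o$ be nonzero real solutions that are even and odd, respectively. They satisfy
\[
a^e_s(0)=a^e(\Phi/2)=0,\qquad a^o(0)=a^o_s(\Phi/2)=0 .
\]
Since $H\geq0$ on antiperiodic functions, they are the ground states of these two boundary value problems, and they do not vanish in $(0,\Phi/2)$. Now
\[
\big(a^e_sa^o_s-(q-4)a^ea^o\big)_s=-q_s\,a^ea^o ,
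\]
and the expression in parentheses vanishes at $0$ and $\Phi/2$. So $\int_0^{\Phi/2}q_sa^ea^o\,ds=0$. But the integrand has one sign and is not identically zero, a contradiction.
\end{proof}

\begin{remark*}
At $\lambda=0$, the system \eqref{eqn:ab} says that $b_s+2a$ is constant and that $a$ solves an inhomogeneous Hill equation. Its monodromy matrix therefore satisfies $\tr\mathbf M(0)=2+\Delta$, where $\Delta$ is the Hill discriminant of $\cH$ at zero energy. Since $\Delta=-2$ when $\nu_1=0$, a family of waves starting from $k\leq\pi/(2T)$ stays stable at least until $\tr\mathbf M(0)$ first vanishes. Thus the Floquet discriminant of \cite{BHM} is needed only at the single point $\lambda=0$.
\end{remark*}

\subsection{Instability beyond the threshold}\label{sec:necessity}

Theorem~\ref{thm:converse} does not suffice for part (d), because we may vary only $V$, and the wave must vary with it. We use the density as the parameter.

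\begin{proof}[Proof of Theorem~\ref{thm:GP}(d)]
Uniqueness follows from Lemma~\ref{lem:min}. By Lemma~\ref{lem:index}, the linearization of the stationary equation, on functions with multiplier $e^{ikT}$, has kernel spanned by $i\psi$. The implicit function theorem modulo the phase symmetry shows that $\mathcal U$ is open and that the wave depends continuously on $V$ in $C^2$. Hence $m(s)$ and $q(s)$ depend continuously on $V$. As in the proof of Lemma~\ref{lem:generic}, the potentials for which \eqref{eqn:ab} has no crossing form an open subset of $\mathcal U$. On this subset, part (a) and Lemmas~\ref{lem:index} and~\ref{lem:tip} show that stability is equivalent to $\nu_1\geq0$. It remains to prove that the subset is dense.

Fix a potential in $\mathcal U$, and let $j$ be the current of its wave. Let $\mathcal R$ be the set of positive, $\Phi$-periodic $C^2$ functions $\rho(s)$ with $\int_0^\Phi\rho\,ds=jT$. It is an open subset of an affine Banach space, and it contains the density of the given wave. Each $\rho\in\mathcal R$ defines a coordinate $x=j^{-1}\int_0^s\rho$ and, through \eqref{eqn:profile}, a continuous $T$-periodic potential. The function $\sqrt\rho\,e^{is}$ is a ground band wave for this potential with the same $k$ and $\mu$. The resulting map $\mathcal R\to\mathcal U$ is continuous. So it is enough to verify the hypothesis of Lemma~\ref{lem:generic} for $p=\rho\in\mathcal R$.

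The functions $\rho$ that are $C^3$ on no interval are dense in $\mathcal R$. To see this, approximate by a smooth function and add a small periodic function of mean zero whose second derivative is nowhere differentiable. Fix such a $\rho$, and let $(\omega,\xi)$ be a crossing with kernel $\cK$. By Lemma~\ref{lem:index}, $(\omega,\xi)\neq(0,0)$. For each $s$, define Hermitian forms on $\cK$ by
\[
A_s(a,b)=|a(s)|^2,\qquad B_s(a,b)=2\Im\big(\overline{a(s)}\,b(s)\big).
\]
They are periodic in $s$. They are of class $C^3$ in $s$, because the coefficients of \eqref{eqn:ab} are $C^2$. The map \eqref{eqn:variation} is
\[
h\longmapsto\frac2{j^2}\int_0^\Phi h(s)\big(G'(\rho(s))A_s-\omega\rho(s)B_s\big)\,ds,
\qquad\text{where}\quad\int_0^\Phi h\,ds=0 .
\]

We claim that its range contains every $A_s$. Let $\ell$ be a real linear functional that annihilates the range. Put $\alpha(s)=\ell(A_s)$ and $\beta(s)=\omega\ell(B_s)$. Then
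\begin{equation}\label{eqn:rough}
G'(\rho(s))\,\alpha(s)-\rho(s)\,\beta(s)=\text{constant}.
\end{equation}
Suppose that $\alpha\neq0$ on some interval. The function $\rho$ is not constant there, so after shrinking the interval we may assume that $G'''(\rho(s))\neq0$ on it. If $G''(\rho)\alpha-\beta\neq0$ at some point of the interval, then the implicit function theorem applied to \eqref{eqn:rough} shows that $\rho$ is $C^3$ near that point. Otherwise $G''(\rho)=\beta/\alpha$ throughout, and $\rho$ is again $C^3$, because $G''$ is locally invertible. Both cases contradict the choice of $\rho$. Hence $\alpha\equiv0$, which proves the claim.

Now suppose that the rank is at most two. By \eqref{eqn:three}, the functionals $(a,b)\mapsto a(s)$ lie in a union of two complex lines in $\cK^*$. As in the proof of Theorem~\ref{thm:converse}, some nonzero $(a,b)\in\cK$ then has $a=0$ on an interval. On that interval \eqref{eqn:ab} gives
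\[
2b_s=-i\omega mb,\qquad b_{ss}=0 .
\]
The first equation shows that $|b|$ is constant. The second then gives $0=(|b|^2)_{ss}=2|b_s|^2$. So $b$ is constant and $\omega b=0$. By uniqueness for the differential equation, $b\neq0$, so $\omega=0$ and $(a,b)$ is a multiple of $(0,1)$ on all of $\R$. This forces $\xi=0$, contrary to $(\omega,\xi)\neq(0,0)$. The rank is therefore at least three, and the proof is complete.
\end{proof}

\subsection{The Boussinesq equation}\label{sec:boussinesq}

The Boussinesq problem of \cite{BHM} is
\begin{equation}\label{eqn:bous}
\lambda^2v-2c\lambda v_x+v_{xxxx}-(Q(x)v)_{xx}=0,
\end{equation}
with $c\in\R$ and $Q$ smooth and periodic.

\begin{corollary}
The problem \eqref{eqn:bous} is spectrally stable if
\[
\int_0^{2T}(a_x^2+Qa^2)\,dx+\frac{c^2}{2T}\Big(\int_0^{2T}a\,dx\Big)^2\geq0
\]
for every real $2T$-periodic $a\in H^1_{\rm loc}(\R)$.
\end{corollary}

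\begin{proof}
Let $a=v\neq0$ solve \eqref{eqn:bous} with a real Floquet exponent $\xi$ and $\Re\lambda\neq0$. The operator $\lambda-c\partial_x$ is invertible on functions with exponent $\xi$. Define $b$ by $(\lambda-c\partial_x)b=a_{xx}-(Q+c^2)a$. Then \eqref{eqn:bous} is equivalent to $(\lambda-c\partial_x)a=-b_{xx}$. These two equations form a system \eqref{eqn:4} with $m=1$ and
\[
L(a,b)=\int_0^T\big(|a_x|^2+Q|a|^2+|b_x-ca|^2\big)\,dx .
\]
Minimizing over $b$ shows that the hypothesis says $L\geq0$ on the doubled period. Theorem~\ref{thm:main} then gives a contradiction.
\end{proof}

\section{The Kawahara equation}\label{sec:kawahara}

For a fifth order problem the data at a point consist of three numbers, and the vanishing of one real density no longer aligns their phases. The principle itself fails. Take $T=2\pi$ and
\[
\lambda v=\partial_x\cL_\varepsilon v,\qquad
\cL_\varepsilon=\big(\partial_x^2+\tfrac14\big)(\partial_x^2+1)+\tfrac1{20}+\varepsilon\cos x .
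\]
The symbol of $\cL_0$ is $(\kappa^2-\frac14)(\kappa^2-1)+\frac1{20}$, which is at least $\frac1{20}$ for $\kappa\in\frac12\Z$. So $\cL_\varepsilon$ is positive definite on the doubled period when $|\varepsilon|<\frac1{20}$.

For $\varepsilon=0$, the mode $e^{i\kappa x}$ has the eigenvalue $i\Omega(\kappa)$, where $\Omega(\kappa)=\kappa^5-\frac54\kappa^3+\frac3{10}\kappa$. Let $\kappa_\pm=r\pm\frac12$. Then
\[
\Omega(\kappa_+)-\Omega(\kappa_-)=\tfrac1{20}-\tfrac54r^2+5r^4,
\]
which vanishes for $r=1/\sqrt{20}$. For this $r$ we have $|\Omega(\kappa_\pm)|<\frac1{10}$, while $|\Omega(\kappa)|>1$ for every other $\kappa\in\kappa_++\Z$. Hence $i\Omega(\kappa_+)$ is a semisimple double eigenvalue at the exponent $\xi=2\pi\kappa_+$. On its eigenspace, the compression of the perturbation $\partial_x\cos x$ is
\[
\frac i2\begin{pmatrix}0&\kappa_+\\\kappa_-&0\end{pmatrix},\qquad \kappa_+\kappa_-=-\tfrac15 .
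\]
By analytic perturbation theory \cite{Kato}, the eigenvalue splits into
\[
\lambda=i\Omega(\kappa_+)\pm\frac{\varepsilon}{2\sqrt5}+o(\varepsilon).
\]
The problem is therefore spectrally unstable for all small $\varepsilon\neq0$, although its energy is positive definite on the doubled period.

\end{document}
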